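\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Linear conditions on Gram matrices]{On the local-global principle for linear conditions on Gram matrices over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E12, 11E08, 11D72, 14G12}
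\keywords{integral quadratic forms, local-global principle, strong approximation, systems of quadratic equations, universal quadratic forms}

\begin{abstract}
To represent a quadratic form of rank $k$ by a lattice $L$ is to solve $k(k+1)/2$ linear equations for the inner products of vectors of $L$. We consider an arbitrary system of at most $k(k+1)/2$ such equations, in any number of unknown vectors.

For $L$ indefinite over a number field, we prove the local-global principle for all these systems when $L$ has rank at least $6k+9$ and archimedean Witt indices at least $k+3$. The bound $k+3$ cannot be lowered to $k-2$.

For $L$ positive definite over $\Z$ of rank at least $12k+9$, we prove the local-global principle for all large right-hand sides that stay away from the boundary of the cone of real solubility.

No nonsingularity is assumed, either of the system or of its $\fp$-adic solutions.
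\end{abstract}
\maketitle

\section{Introduction}

Two local-global theorems underlie the theory of universal quadratic forms. By the work of Eichler \cite{Eic} and Kneser \cite{Kne}, an indefinite lattice of rank at least $k+3$ represents every lattice of rank $k$ that it represents locally (see also \cite{HSX}). By the work of Hsia, Kitaoka and Kneser \cite{HKK}, a positive definite lattice of rank at least $2k+3$ does the same for lattices of rank $k$ with large minimum. For primitive representations, the bound $2k+3$ was lowered by Ellenberg and Venkatesh \cite{EV}, and an effective theorem in rank $k+3$ is given in \cite{ELMW}. From the first theorem, He, Hu and Xu \cite{HHX} deduced that indefinite $k$-universality is a local property for $k\ge3$. They also determined the number fields over which this fails for $k=2$.

In these results the whole Gram matrix of the unknown vectors is prescribed. Many problems prescribe only some linear combinations of its entries. This is so when one places the vertices of a graph in a lattice with given edge lengths, or writes a polynomial, or an element of an order, as a sum of squares. The general problem is to find vectors $x_1,\dots,x_m$ in a quadratic lattice $L$ over a number field $F$ such that
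\begin{equation}\label{sys}
\sum_{i,j=1}^m w_{ij}B(x_i,x_j)=a(w)\qquad\text{for all } w=(w_{ij})\in W.
\end{equation}
Here $B$ is the bilinear form of $L$, $W$ is a space of symmetric $m\times m$ matrices over $F$, and $a$ is a linear form on $W$. The number of equations is $R=\dim W$. The number $m$ is arbitrary, and the interesting case is when it exceeds the rank of $L$. For $L=\langle1\rangle$, \eqref{sys} is the problem of simultaneous representation by $R$ arbitrary quadratic forms.

The circle method treats $R$ quadratic equations over $\Z$ when all their linear combinations have large rank. The rank required is of order $R^2$ in the work of Birch \cite{Bir} and of order $R$ in that of Rydin Myerson \cite{RM}. Kim and Yeon \cite{KY} recently reached $4R+1$ variables for smooth complete intersections. To produce solutions, this method also needs nonsingular local solutions. In \eqref{sys}, a combination of the equations may have rank as small as that of $L$, and the variety of solutions may have components of excess dimension.

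We show that both classical theorems extend to \emph{every} system \eqref{sys}, with a lattice whose rank is of order $\sqrt R$. Throughout the paper, $k$ is a positive integer such that
\begin{equation}\label{size}
R=\dim W\le k(k+1)/2 .
\end{equation}

\begin{thm}\label{indef}
Let $L$ be an $\cO_F$-lattice of rank at least $6k+9$. Suppose that its Witt index is at least $k+3$ at one archimedean prime $v_0$, and at least $k+1$ at the others. Then \eqref{sys} has a solution in $L$ if and only if it has a solution in $L_\fp$ for every finite prime $\fp$.

At an archimedean prime other than $v_0$, the condition on the index can be replaced by the existence of a regular solution (Definition \ref{reg}).
\end{thm}

The conditions on the index hold automatically at complex primes, so over a totally imaginary field only the rank matters. The last clause allows $L$ to be definite at some real primes (Lemma \ref{exist}). Over $\Z$ the conclusion fails for Witt index $k-2$, however large the rank is (Example \ref{sharp}). Thus, for $\Z$-lattices of large rank, the least Witt index that ensures the local-global principle for all systems of $R$ equations is $\sqrt{2R}+O(1)$. We also prove a strong approximation theorem for regular solutions (Theorem \ref{SA}).

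For $F=\Q$, let $\mathcal C$ be the open cone of real linear forms $w\mapsto\tr(wG)$ on $W$, where $G$ is positive definite.

\begin{thm}\label{def}
Let $L$ be a positive definite $\Z$-lattice of rank at least $12k+9$, and let $\mathcal K\subset\mathcal C$ be compact. There is a constant $t_0=t_0(L,W,\mathcal K)$ such that, for $t\ge t_0$ and rational $a\in t\mathcal K$, the system \eqref{sys} has a solution in $L$ if and only if it has a solution in every $L_p$.
\end{thm}

Theorem \ref{indef} shows that the universal lattices of \cite{HHX} solve far more problems than their definition requires.

\begin{cor}\label{univ}
Let $L$ be an integral $\cO_F$-lattice which is $(6k+6)$-universal at every prime of $F$. If \eqref{sys} has a solution in some integral $\cO_F$-lattice, then it has a solution in $L$.
\end{cor}

Theorem \ref{def} gives a Waring theorem for arbitrary quadratic maps to $\Z^R$, with $O(\sqrt R)$ summands (Corollary \ref{waring}). We do not claim that the ranks $6k+9$ and $12k+9$ are optimal. For a fully prescribed Gram matrix the classical theorems are sharper, and \cite{HKK} also allows $a$ to approach the boundary of $\mathcal C$.

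The proof of Theorem \ref{indef} has two main steps. The first is local: a solution in any $\fp$-adic lattice can be replaced by one of rank at most $4k+4$ in the same lattice. This is an integral analogue of the rank reduction of Barvinok \cite{Bar} and Pataki \cite{Pat} for real semidefinite matrices. The second is global. Fewer than $k$ of the unknown vectors are responsible for the degeneracy of the system. After fixing them, we put a quaternionic structure on a subspace orthogonal to them. The remaining equations then become linear in a Hermitian matrix, and strong approximation for a form of the symplectic group applies.

\medskip

We follow the conventions of \cite{OM} and \cite{HHX}. The letter $v$ denotes any prime of $F$, and $\fp$ a finite one. Let $V$ be a nondegenerate quadratic space of dimension $n$, with $Q(u)=B(u,u)$, and let $L$ be a lattice on $V$. It is \emph{integral} if $Q(L)\subseteq\cO_F$. An integral lattice is \emph{$j$-universal at $v$} if $L_v$ represents all integral lattices of rank $j$, where lattices mean spaces if $v$ is archimedean. We write $\HH^j$ for a space or lattice with a \emph{hyperbolic basis} $u_1,u_1',\dots,u_j,u_j'$, so that $B(u_i,u_i')=1$ and all other inner products vanish.

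For $x\in V^m$ let $G(x)=(B(x_i,x_j))$. Define $\Lambda:\Sym_m\to W^*$ by $\Lambda(G)(w)=\tr(wG)$, and put $f(x)=\Lambda(G(x))$. Then \eqref{sys} reads $f(x)=a$. The same letters are used after extension of scalars. For $u\in V$ and a row vector $\eta$ of length $m$, put
\[
\rho_x(u)=(B(u,x_1),\dots,B(u,x_m)),\qquad u\eta=(\eta_1u,\dots,\eta_mu)\in V^m .
\]
The derivative of $f$ at $x$ in the direction $u\eta$ is
\begin{equation}\label{der}
w\longmapsto 2\rho_x(u)\,w\,\eta\tp .
\end{equation}

\begin{defn}\label{reg}
(1) A set of row vectors \emph{separates} $W$ if no nonzero $w\in W$ satisfies $\xi w=0$ for all $\xi$ in the set.

(2) A solution $x\in V_v^m$ of \eqref{sys} is \emph{regular} if $\rho_x(U)$ separates $W$ for some subspace $U\subseteq V_v$ of codimension at least $k+1$. By \eqref{der}, this says that the derivative of $f$ maps $U^m$ onto $W^*$.
\end{defn}

Section \ref{s2} contains the linear algebra of $W$. Section \ref{s3} proves the local rank reduction and constructs regular solutions. Theorem \ref{indef} and its sharpness are established in Section \ref{s4}, and Theorem \ref{def} in Section \ref{s5}. The two corollaries are deduced in Section \ref{s6}.

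\section{On spaces of symmetric matrices}\label{s2}

A \emph{change of basis} replaces $x$ by $xP$ and each $w$ by $P^{-1}w(P^{-1})\tp$, where $P\in GL_m(F)$. It preserves the system and the regularity of solutions. For $0\le r\le m$, put $m'=m-r$ and write
\[
x=(y,z)\in V^r\times V^{m'},\qquad
w=\begin{pmatrix}w_1&w_2\\ w_2\tp&w'\end{pmatrix}.
\]
Let $W'$ be the space of the blocks $w'$ of elements of $W$. Let $W_0\subseteq W$ be defined by $w'=0$, and $W_{00}\subseteq W_0$ by $w_2=0$. We identify $W'^*$ with the annihilator of $W_0$ in $W^*$. The equations given by $W_{00}$ involve only $y$. For fixed $y$, those given by $W_0$ are affine linear in $z$.

\begin{defn}
A space of symmetric matrices is \emph{$\ell$-stable} if there are matrices $X,Y$ over $F$ with $\ell$ rows such that the map
\[
\Phi_{X,Y}:w\longmapsto XwY\tp-YwX\tp
\]
is injective on it.
\end{defn}

\begin{prop}\label{stable}
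After a change of basis, there is an $r$ with $0\le r\le k-1$ such that $W'$ is $\ell$-stable for $\ell=k+1-r$.
\end{prop}

\begin{proof}
We use induction on $k$. Put $h=k+1$, so that $\dim W\le\binom h2$. If $W$ is $h$-stable, take $r=0$. Suppose that it is not. Let $\mathcal X$ be the affine space of pairs $(X,Y)$ with $h$ rows. Over the open set where $\Phi_{X,Y}|_W$ has maximal rank, the kernels form a vector bundle $\mathcal E$ of positive rank. It is irreducible, and its $F$-points are Zariski dense. Let $\Sigma$ be the closure of its image in $W$, and let $s\ge1$ be the rank of a generic element of $\Sigma$. Put
\[
t=\max(h-s,0),\qquad c=\binom h2-\binom t2 .
\]

For $w$ of rank $s$, the pairs with $\Phi_{X,Y}(w)=0$ have codimension at least $c$ in $\mathcal X$. Indeed, $Xw$ has rank $h-j$ for some $j\ge t$, and the $X$ with a given $j$ have codimension $j(s-h+j)$. For such an $X$, the equation imposes $\binom h2-\binom j2$ independent linear conditions on $Y$. The sum of these two numbers increases with $j\ge t$, and equals $c$ for $j=t$. Therefore
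\[
\dim\mathcal X+1\le\dim\mathcal E\le\dim\Sigma+\dim\mathcal X-c,
\]
so $\dim\Sigma>c$.

Choose $w\in\Sigma(F)$ of rank $s$, and change basis so that $w$ is supported in the upper left $s\times s$ block. The tangent space at $w$ to the variety of symmetric matrices of rank at most $s$ consists of the matrices whose lower right $(m-s)\times(m-s)$ block vanishes. It contains the Zariski tangent space of $\Sigma$, which is a subspace of $W$ of dimension greater than $c$. Hence the lower right blocks of $W$ form a space of dimension less than $\binom t2$. In particular $t\ge2$, so $t-1=k-s\ge1$. Apply the induction hypothesis to this space, with $k-s$ in place of $k$.
\end{proof}

If $\Phi_{X,Y}$ is injective on $W'$, then the rows $\xi_1,\dots,\xi_\ell$ of $X$ separate $W'$. The rows $(0,\xi_i)$ and the first $r$ unit rows then separate $W$. Thus
\begin{equation}\label{sep}
\text{some $k+1$ rows with entries in $\cO_F$ separate $W$.}
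\end{equation}
This last fact also follows from the theorem of Eakin and Sathaye \cite{ES}.

\begin{lem}\label{codim}
Suppose that $W'$ is $\ell$-stable and $\ell'>\ell$. Among pairs $(X,Y)$ with $\ell'$ rows, those for which $\Phi_{X,Y}$ is not injective on $W'$ form a closed set of codimension at least $2$.
\end{lem}

\begin{proof}
The set is defined by the minors of $\Phi_{X,Y}|_{W'}$ of size $\dim W'$. For each $i$, stability gives a nonzero minor which involves the $i$-th row of neither $X$ nor $Y$. A common factor of these minors involves no variable at all.
\end{proof}

\section{On solutions over local fields}\label{s3}

Over a field, a space of $s\times s$ matrices of dimension greater than $\binom s2$ contains a matrix with eigenvalue $1$. This extension of Gerstenhaber's theorem \cite{Ger} is due to Quinlan \cite{Qui} and de Seguins Pazzis \cite{dSP}. We need a version over $\cO_\fp$. It does not follow directly by reduction modulo $\fp$, since a multiple eigenvalue need not lift.

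\begin{lem}\label{eigen}
Let $s=2k+1$, and let $H\subseteq M_s(\cO_\fp)$ be the set of solutions of at most $k(k+1)/2$ homogeneous linear equations over $F_\fp$. Then some $h\in H$ has eigenvalue $1$.
\end{lem}

\begin{proof}
Let $\kappa$ be the residue field and $q=|\kappa|$. Since $H$ is a direct summand, its reduction $\bar H$ has codimension at most $k(k+1)/2$ in $M_s(\kappa)$. For a subspace $K\subseteq\kappa^s$, put $H_K=\bar H\cap\Hom(\kappa^s,K)$, and let $c(K)$ be its codimension in $\Hom(\kappa^s,K)$. For $0\ne\lambda\in K^*$ put
\[
N_\lambda=\{u\in\kappa^s:\lambda(hu)=0\text{ for all }h\in H_K\}.
\]
The map $h\mapsto\lambda h$ on $H_K$ has kernel $H_{\ker\lambda}$ and rank $s-\dim N_\lambda$. Hence
\[
c(\ker\lambda)=c(K)-\dim N_\lambda .
\]
Start with $K=\kappa^s$, and replace $K$ by $\ker\lambda$ whenever $\dim N_\lambda>k$. The process stops at a subspace $K$, of codimension $j$ say, such that $\dim N_\lambda\le k$ for all $\lambda\ne0$ and
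\begin{equation}\label{cK}
0\le c(K)\le k(k+1)/2-j(k+1).
\end{equation}
In particular $j\le k/2$.

We claim that $H_Ku=K$ for some nonzero $u\in K$. Otherwise each nonzero $u\in K$ lies in $N_{\lambda_u}$ for some $\lambda_u\neq 0$. Take a complete flag $(K_i)$ of $K$, with $\dim K_i=i$. Suppose that the $\lambda_u$ with $u\in K_i\setminus K_{i-1}$ span a space of dimension $e$. Then $K_i\setminus K_{i-1}$ is covered by fewer than $q^e$ sets $N_\lambda$. So $q^{i-1}<q^{e+k}$, and $e\ge i-k$. For each $i>k$, choose $i-k$ vectors $u\in K_i\setminus K_{i-1}$ whose $\lambda_u$ are linearly independent. All the resulting tensors $\lambda_u\otimes u$ are linearly independent, as one sees by reducing a relation modulo $K^*\otimes K_{i-1}$ for the largest $i$ that occurs. As linear forms $h\mapsto\lambda_u(hu)$, they vanish on $H_K$. Thus
\[
c(K)\ge\sum_{i=k+1}^{2k+1-j}(i-k)=\frac{k(k+1)}2-j(k+1)+(k+1)+\binom j2 .
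\]
This contradicts \eqref{cK} and proves the claim.

Choose $\bar u$ as in the claim, and $\bar h\in H_K$ with $\bar h\bar u=\bar u$. Consider the map $H\times\cO_\fp^s\to\cO_\fp^s$ given by $(h,u)\mapsto hu-u$. Its derivative modulo $\fp$ at $(\bar h,\bar u)$ is
\[
(h,u)\longmapsto h\bar u+(\bar h-1)u .
\]
The first term takes all values in $K$, and the second is congruent to $-u$ modulo $K$. So the derivative is onto. Hensel's lemma gives $h\in H$ and $u\ne0$ with $hu=u$.
\end{proof}

\begin{prop}\label{rank}
If \eqref{sys} has a solution in a quadratic $\cO_\fp$-lattice, possibly degenerate, then it has a solution in the same lattice which spans a nondegenerate space of dimension at most $4k+4$.
\end{prop}

\begin{proof}
Choose a solution $x$ for which $M=\sum\cO_\fp x_i$ has the least rank. The radical of $M$ is a direct summand, and projection to a complement preserves $G(x)$. Hence $M$ is nondegenerate.

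Suppose that its rank is at least $4k+5$. Anisotropic spaces over $F_\fp$ have dimension at most $4$, so $M$ has a totally isotropic direct summand $I$ of rank $2k+1$. Fix a linear projection $\pi:M\to I$. For $h\in\End(I)$, put $x_i^h=x_i-h\pi x_i\in M$. Then
\[
B(x_i^h,x_j^h)=B(x_i,x_j)-B(h\pi x_i,x_j)-B(x_i,h\pi x_j).
\]
So $f(x^h)=f(x)$ amounts to $R$ homogeneous linear equations in $h$. By Lemma \ref{eigen} they have a solution with eigenvalue $1$. Then $1-h\pi$ is not injective on $M$, and $x^h$ spans a lattice of smaller rank. This is a contradiction.
\end{proof}

The real counterpart is the following theorem of \cite{Bar} and \cite{Pat}. An extreme point of the set of positive semidefinite matrices satisfying $R$ affine equations has rank $j$ with $j(j+1)/2\le R$. Taking an extreme point of least trace, we obtain:
\begin{equation}\label{BP}
\parbox{0.82\textwidth}{for real positive semidefinite $G$ there is a positive semidefinite $G_1$ of rank at most $k$ with $\Lambda(G_1)=\Lambda(G)$ and $\tr G_1\le\tr G$.}
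\end{equation}

\begin{lem}\label{exist}
Let $n\ge6k+9$.

(1) If \eqref{sys} has a solution in $L_\fp$, then it has a regular solution in $L_\fp$.

(2) If $V_v$ has Witt index at least $k+1$, then \eqref{sys} has a regular solution in $V_v$.

(3) If $v$ is real, $V_v$ is positive definite, and $a=\Lambda(G)$ with $G$ positive definite over $F_v$, then \eqref{sys} has a regular solution in $V_v$.
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_{k+1}$ be as in \eqref{sep}.

(1) Take $x$ as in Proposition \ref{rank}. The orthogonal complement of its span has dimension at least $2k+5$, so it contains $\HH^{k+1}$. Choose a hyperbolic basis with all $u_i\in L_\fp$. Then $\tilde x=x+\sum u_i\xi_i$ has the same Gram matrix as $x$, and $\rho_{\tilde x}(u_i')=\xi_i$.

(2) For $x=\sum(u_i\xi_i+u_i'\eta_i)$ we have $\rho_x(u_i')=\xi_i$ and $f(x)(w)=2\sum\xi_iw\eta_i\tp$. As the $\eta_i$ vary, $f(x)$ takes every value in $W^*$.

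(3) Apply \eqref{BP} to $G-\varepsilon\sum\xi_i\tp\xi_i$ with $\varepsilon>0$ small, and realize $G_1$ as a Gram matrix in a subspace of dimension $k$. Then add $\sqrt\varepsilon\sum e_i\xi_i$, where $e_1,\dots,e_{k+1}$ are orthonormal and orthogonal to that subspace.
\end{proof}

The next lemma puts a solution in general position. It applies to any splitting $x=(y,z)$, including $r=0$. We write $y^\perp$ for the space of vectors orthogonal to $y_1,\dots,y_r$.

\begin{lem}\label{move}
Suppose that some $\ell$ rows separate $W'$. Let $(y,z)$ be a solution over $F_v$, and let $V'\subseteq y^\perp$ be nondegenerate of dimension at least $2\ell+1$. Suppose that $\rho_z(U_0)$ separates $W'$ for a subspace $U_0\subseteq y^\perp$ with $\dim(V'\cap U_0^\perp)\ge\ell$.

Let $U\subseteq V'$ have codimension at least $\ell$, and let $\Omega\subseteq\Hom(U,F_v^{m'})$ be nonempty and Zariski open. Then there are solutions $(y,\tilde z)$ arbitrarily close to $(y,z)$ with $\rho_{\tilde z}|_U\in\Omega$.
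\end{lem}

\begin{proof}
Fix an open neighbourhood $\mathcal N$ of $z$. Call a subspace $U_1\subseteq y^\perp$ \emph{good} if $\rho_{z_1}(U_1)$ separates $W'$ for some solution $(y,z_1)$ with $z_1\in\mathcal N$.

Suppose that $U_1$ is good and $U\subseteq V'\cap U_1^\perp$. Adding an element of $(y^\perp)^{m'}$ to $z_1$ changes $f$ by an element of $W'^*$. By \eqref{der}, the derivative maps $U_1^{m'}$ onto $W'^*$. By the implicit function theorem, for every small $h\in V'^{m'}$ there is a small $h_1\in U_1^{m'}$ such that $(y,z_1+h+h_1)$ is a solution. Now $\rho_{h_1}$ vanishes on $U$, while $h\mapsto\rho_h|_U$ is onto because $V'$ is nondegenerate. So for this $U$, every $\Omega$ is reached by a solution with $\tilde z\in\mathcal N$. In particular, $U$ is good if it has dimension $\ell$.

Since $U_0$ is good, $V'$ contains a good subspace of dimension $\ell$. Two $\ell$-dimensional subspaces of $V'$ whose sum has dimension $\ell+1$ are both orthogonal to a third one. Thus if one of them is good, so is the other. Hence all $\ell$-dimensional subspaces of $V'$ are good. A subspace of codimension at least $\ell$ is orthogonal to one of them, and the lemma follows.
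\end{proof}

\section{Existence of solutions in indefinite lattices}\label{s4}

A variety over $F$ satisfies \emph{strong approximation off $v_0$} if its $F$-points are dense in its adelic points with the component at $v_0$ omitted. We use the following known results.

\smallskip
(A) For every prime $v_0$, the complement of a closed set of codimension at least $2$ in an affine space satisfies strong approximation off $v_0$ (\cite[Lemma 1.1]{Wei}; see also \cite{CX}). The closed set may be empty.

(B) Let $\mathbf G$ be a simply connected, absolutely almost simple $F$-group. A $\mathbf G$-torsor with points over every $F_v$ has an $F$-point. If $\mathbf G(F_{v_0})$ is not compact, then $\mathbf G$ satisfies strong approximation off $v_0$ (\cite[Theorems 6.6 and 7.12]{PR}).
\smallskip

The next lemma is a form of the theorem of Eichler and Kneser. We include the usual argument because $\Gamma$ may be singular.

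\begin{lem}\label{EK}
Let $\Gamma\in\Sym_r(F)$, let $n\ge2r+5$, and let $V_{v_0}$ be isotropic. Let $\mathbf Y$ be the variety of linearly independent $y\in V^r$ with $G(y)=\Gamma$. If $\mathbf Y(F_v)\ne\emptyset$ for all $v$, then $\mathbf Y$ has an $F$-point and satisfies strong approximation off $v_0$.
\end{lem}

\begin{proof}
Let $\Gamma_1$ be the nondegenerate part of $\Gamma$, and $s$ the dimension of its radical. Then $\mathbf Y$ has a point over a field exactly when $V$ represents $\Gamma_1\perp\HH^s$ over that field. The Hasse--Minkowski theorem \cite[66:3]{OM} therefore gives an $F$-point.

By Witt's theorem, $O^+(V_v)$ is transitive on $\mathbf Y(F_v)$. A stabilizer contains the special orthogonal group of a nondegenerate space of dimension at least $3$. For finite $v$ the spinor norm of this group is onto, so $\mathrm{Spin}(V_v)$ is also transitive. For archimedean $v$ the orbits of $\mathrm{Spin}(V_v)$ are open, and weak approximation in $O^+(V)$ gives an $F$-point in prescribed orbits. Now apply (B) to $\mathrm{Spin}(V)$.
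\end{proof}

In the following theorem $v_0$ may be finite. In that case the condition on the index follows from the bound on $n$.

\begin{thm}\label{SA}
Let $n\ge3k+8$, and let $V_{v_0}$ have Witt index at least $k+3$. Let $T$ be a finite set of primes which does not contain $v_0$ but contains all other archimedean primes. Suppose that regular solutions $x_v$ of \eqref{sys} are given for all $v\ne v_0$, with $x_\fp\in L_\fp^m$ for $\fp\notin T\cup\{v_0\}$.

Then there is a solution $x\in V^m$ which is arbitrarily close to $x_v$ for $v\in T$, and lies in $L_\fp^m$ for $\fp\notin T\cup\{v_0\}$.
\end{thm}

\begin{proof}
The words ``outside $T$'' will refer to primes not in $T\cup\{v_0\}$. Since $L_\fp^m$ is open, we may enlarge $T$, and we assume that it is nonempty. We may therefore change basis as in Proposition \ref{stable}. Then
\[
\ell=k+1-r\ge2,\qquad n-2r\ge3\ell+5 .
\]
Fix rows $\xi_1,\dots,\xi_\ell$ over $\cO_F$ which separate $W'$, and a basis of $W$ adapted to $W_{00}\subseteq W_0\subseteq W$. There are three surjective linear maps
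\begin{equation}\label{three}
\Sym_r\to W_{00}^*,\qquad M_{r\times m'}\to(W_0/W_{00})^*,\qquad (F^{m'})^\ell\to W'^* .
\end{equation}
The first two are induced by $\Lambda$ on the corresponding blocks. The third sends $(\eta_i)$ to the form $w'\mapsto2\sum\xi_iw'\eta_i\tp$. Enlarge $T$ so that every $\fp$ outside $T$ has the following properties: it is non-dyadic, $L_\fp$ is unimodular, the basis of $W$ and the values of $a$ on it are integral, and the maps \eqref{three} are onto on integral points.

\medskip
\noindent{\bf Step 1.} \emph{The choice of $y$.}

For $v\in T$ fix a subspace $P_v\subseteq V_v$ of dimension $k+1$. Apply Lemma \ref{move} with $r=0$, with $V'=V_v$, and with $k+1$ in place of $\ell$. After a small change of $x_v$, we may assume that $x_v=(y,z)$ satisfies
\begin{equation}\label{gen}
\rho_y(P_v)=F_v^r,\qquad \rho_z(P_v\cap y^\perp)\text{ separates }W',
\end{equation}
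since this is a nonempty Zariski open condition on $\rho_x|_{P_v}$.

Condition \eqref{gen} implies that $y$ is linearly independent. It also implies that the derivative of $f$ with respect to $z$ maps onto $(W/W_{00})^*$. Indeed, suppose that $w$ annihilates the image. Taking $u\in P_v\cap y^\perp$ in \eqref{der} gives $w'=0$, and then taking $u\in P_v$ gives $w_2=0$. Write $y_v$ for the first part of $x_v$. By the implicit function theorem, every $y$ near $y_v$ which satisfies the equations given by $W_{00}$ extends to a solution near $x_v$. This solution still satisfies \eqref{gen}.

By (A), choose $\Gamma\in\Sym_r(F)$ which satisfies the equations given by $W_{00}$, is close to $G(y_v)$ for $v\in T$, and is integral outside $T$. The variety $\mathbf Y$ of Lemma \ref{EK} has a point near $y_v$ for $v\in T$, because $y\mapsto G(y)$ is a submersion at $y_v$. The space $V_{v_0}$ and the lattices $L_\fp$ outside $T$ contain $\HH^r$, where we have the point $y_i=u_i+\frac12\sum_j\Gamma_{ij}u_j'$. So Lemma \ref{EK} gives $y\in\mathbf Y(F)$ which is close to $y_v$ for $v\in T$, and spans a direct summand of $L_\fp$ outside $T$. This $y$ is now fixed.

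\medskip
\noindent{\bf Step 2.} \emph{Local solutions with the given $y$.}

We claim that for each $v\ne v_0$ there are a solution $(y,z_v)$ and an $\ell$-dimensional subspace $U_v\subseteq y^\perp$ such that $\rho_{z_v}(U_v)$ separates $W'$. The solution is close to $x_v$ for $v\in T$, and integral outside $T$.

For $v\in T$ this follows from Step 1, with $U_v=P_v\cap y^\perp$. Let $\fp$ be outside $T$. The reduction of $y$ is linearly independent and lies in a nondegenerate subspace of dimension at most $2r$. Hence $y$ lies in a unimodular sublattice of $L_\fp$ of rank at most $2r$. Its orthogonal complement is unimodular of rank at least $2\ell+2$, and so splits off $\HH^\ell$. Every integral matrix occurs as $(B(y_i,z_j))$ with $z\in L_\fp^{m'}$. By \eqref{three}, some such $z$ satisfies the equations given by $W_0$, and we may take it orthogonal to $\HH^\ell$. By \eqref{three} again, there are integral $\eta_i$ such that
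\[
z_\fp=z+\sum_{i=1}^\ell(u_i\xi_i+u_i'\eta_i)
\]
gives a solution. Let $U_\fp$ be the span of the $u_i'$.

\medskip
\noindent{\bf Step 3.} \emph{A quaternionic subspace.}

In the notation of Lemma \ref{EK}, $y$ lies in a subspace $\Gamma_1\perp\HH^s$ of $V$. Let $V'$ be its orthogonal complement. Then $\dim V'\ge3\ell+5$. The Witt index of $V'_{v_0}$ is at least $k+3-(r-s)-s=\ell+2$. Choose $d$ with $2d\in\{\ell+1,\ell+2\}$. Then
\[
\dim V'\ge4d+\ell+1\ge4d+3 .
\]

Let $D$ be a quaternion algebra over $F$ which splits at $v_0$ and ramifies at every other real prime. Write $*$ for the conjugate transpose, and $\re$ for half the reduced trace. For a diagonal matrix $c\in GL_d(F)$, give $D^d$ the quadratic form $\zeta\mapsto\zeta^*c\,\zeta$. For a suitable $c$, this space is represented by $V'$ at every prime:
\begin{itemize}
\item At $v_0$ it is $\HH^{2d}$, and $2d\le\ell+2$.
\item At the finite and complex primes, the codimension is at least $3$.
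\item At another real prime, let $V'$ have signature $(n_+,n_-)$. Then $\lfloor n_+/4\rfloor+\lfloor n_-/4\rfloor\ge d$, so suitable signs for the entries of $c$ exist.
\end{itemize}
By the Hasse--Minkowski theorem, we may regard $D^d$ as a subspace of $V'$. Let $V''$ be its orthogonal complement in $V$, and write $z=Z+z''$ with $Z\in M_{d\times m'}(D)$ and $z''\in V''^{m'}$. For a Hermitian matrix $A\in M_d(D)$, define $\Psi_Z(A)\in W'^*$ by
\[
\Psi_Z(A)(w')=\re\tr(AZw'Z^*).
\]
Then for every $g\in M_d(D)$ we have
\begin{equation}\label{key}
f(y,gZ+z'')=f(y,z'')+\Psi_Z(g^*cg).
\end{equation}

The linear map $\Psi_Z$ is onto exactly when $w'\mapsto Zw'Z^*$ is injective on $W'$. Over a splitting field, identify $D$ with $M_2$. Let $J$ be block diagonal with $d$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The $j$-th column of $Z$ becomes a pair of columns of length $2d$, which we take as the $j$-th columns of matrices $X$ and $Y$. Then
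\[
Zw'Z^*J=Xw'Y\tp-Yw'X\tp .
\]
By Lemma \ref{codim}, the $Z$ for which $\Psi_Z$ is not onto form a closed set $\mathcal B$ of codimension at least $2$.

\medskip
\noindent{\bf Step 4.} \emph{The choice of $z$.}

Fix a maximal order $\mathcal D$ of $D$. Enlarge $T$ again, using the solutions of Step 2 at the new primes. We arrange that for $\fp$ outside $T$,
\[
\mathcal D_\fp\cong M_2(\cO_\fp),\qquad c\in GL_d(\cO_\fp),\qquad L_\fp=\mathcal D_\fp^d\perp(L_\fp\cap V''_\fp),
\]
and that $\Psi_Z$ is onto on integral points for some integral $Z$. For $v\in T$, apply Lemma \ref{move} with $U_0=U_v$ and $U=D_v^d$. We may then assume that $z_v=Z_v+z_v''$ with $Z_v\notin\mathcal B$.

The equations given by $W_0$ do not involve $Z$, and they define an affine space for $z''$. By (A), choose a rational point $z''$ of it which is close to $z_v''$ for $v\in T$ and integral outside $T$. By (A) for the complement of $\mathcal B$, choose a rational $Z$ close to $Z_v$ for $v\in T$, such that outside $T$ it is integral and $\Psi_Z$ is onto on integral points.

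The form $b=a-f(y,z'')$ lies in $W'^*$. It is integral outside $T$, and close to $\Psi_{Z_v}(c)$ for $v\in T$. Since $\Psi_{Z_v}$ is onto, the affine space $\{A:\Psi_Z(A)=b\}$ has points close to $c$ for $v\in T$. It also has integral points outside $T$. By (A) it has a rational point $A$ with both properties. Being close to $c$ at some prime, $A$ is invertible.

It remains to solve $g^*cg=A$. This equation defines a torsor under the unitary group of $c$, which is a form of $\mathrm{Sp}_{2d}$ split at $v_0$. For $v\in T$ it has a solution close to $1$. Where $D$ splits, it reads
\[
g\tp(J^{-1}c)g=J^{-1}A,
\]
and both $J^{-1}c$ and $J^{-1}A$ are alternating. Over a principal ideal domain, a unimodular alternating matrix represents every alternating matrix of the same size, by the normal form for such matrices. So there is a solution at $v_0$, and an integral solution at each prime outside $T$. By (B) there is a rational solution $g$ which is close to $1$ for $v\in T$ and integral outside $T$. By \eqref{key}, $x=(y,gZ+z'')$ has the required properties.
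\end{proof}

\begin{proof}[Proof of Theorem \ref{indef}]
\underline{Necessity} is clear.

\underline{Sufficiency}. By Lemma \ref{exist}, or by assumption, there are regular solutions in every $L_\fp$ and at every archimedean prime other than $v_0$. Apply Theorem \ref{SA}, with $T$ the set of these archimedean primes.
\end{proof}

The following example shows that the bound $k+3$ is optimal up to an additive constant.

\begin{ex}\label{sharp}
Let $k\ge3$ and $n\ge6k+9$. Let $L$ be the $\Z$-lattice $\langle1,\dots,1,-1,\dots,-1\rangle$ of rank $n$ with $k-2$ entries $-1$. The system
\[
B(x_i,x_j)=-\delta_{ij}\quad(1\le i\le k-2,\ i\le j\le k),\qquad 2Q(x_{k-1})+3Q(x_k)=1
\]
has $k(k+1)/2-2$ equations. It has regular solutions over $\R$ and in every $L_p$, but no solution in $L$.
\end{ex}

\begin{proof}
For the local solutions, let $x_1,\dots,x_{k-2}$ be the negative basis vectors. In their orthogonal complement in $L_p$, take $Q(x_{k-1})=-1$ and $Q(x_k)=1$, and apply Lemma \ref{exist}. Over $\R$, take two orthogonal vectors with $Q=1/5$. This solution is regular because the $x_i$ are linearly independent.

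In a solution in $L$, the first $k-2$ vectors span a maximal negative definite subspace. So $Q(x_{k-1})$ and $Q(x_k)$ are nonnegative integers, and the last equation fails.
\end{proof}

\section{Existence of solutions in positive definite lattices}\label{s5}

In this section $F=\Q$. A basis of $W$ consisting of integral matrices identifies $W^*$ with $\Q^R$. We use the theorem of \cite{HKK} in the following form.

\smallskip
(C) For a positive definite $\Z$-lattice $K$ of rank at least $2j+3$, there is a constant $\nu$ such that $K$ represents every positive definite lattice of rank at most $j$ and minimum at least $\nu$ that is represented by all $K_p$.
\smallskip

\begin{lem}\label{large}
There is a positive integer $N$, depending only on $W$, with the following property. Let $\mathcal K\subset\mathcal C$ be compact and let $\nu>0$. If $t$ is large enough, every $b\in t\mathcal K\cap N\Z^R$ equals $\Lambda(S\tp\Gamma S)$ for integral matrices $S$ and $\Gamma$, where $\Gamma$ is positive definite, of size at most $4k+1$ and of minimum at least $\nu$.
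\end{lem}

\begin{proof}
We change basis as in Proposition \ref{stable}. Only the span of the first $r$ basis vectors matters, so this can be done in $GL_m(\Z)$. Choose integral $X,Y$ with $\Phi_{X,Y}$ injective on $W'$, and let $\Xi$ be the matrix formed by their $2\ell$ rows. Then $w'\mapsto\Xi w'\Xi\tp$ is injective. Hence the map
\[
\Theta(A_1,C,A_2)=\Lambda\begin{pmatrix}A_1&C\\ C\tp&\Xi\tp A_2\Xi\end{pmatrix},\qquad A_1\in\Sym_r,\quad A_2\in\Sym_{2\ell},
\]
is onto $\Q^R$, and $\Theta(0,0,\cdot)$ is onto $W'^*$. Fix rational linear right inverses of these two maps. Let $N_0$ be a common denominator of their values at integral vectors, and put $N=N_0^2$. We may assume that $\nu$ is a multiple of $N$. Implied constants below depend only on $W$, $\mathcal K$ and $\nu$.

Choose $\varepsilon>0$ such that $\mathcal K-\delta\,\Theta(I,0,I)\subset\mathcal C$ for $0\le\delta\le\varepsilon$, and let $e=N\lfloor\varepsilon t/N\rfloor$. The map $\Lambda$ is open, so a compact subset of $\mathcal C$ lies in the image of a bounded set of positive definite matrices. By \eqref{BP},
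\[
b-e\,\Theta(I,0,I)=\Lambda(\nu S_0\tp S_0)
\]
for a real $k\times m$ matrix $S_0$ with entries $O(t^{1/2})$. Round $S_0$ to an integral matrix $S_1$. The resulting error lies in $N\Z^R$ and is $O(t^{1/2})$. Therefore
\[
b=\Lambda(\nu S_1\tp S_1)+\Theta(eI+A_1,\,C,\,eI+A_2),
\]
where the entries of $A_1,C,A_2$ are $O(t^{1/2})$ and are divisible by $N_0$.

Let $\mu_1=N_0\lfloor t^{1/4}\rfloor$ and $\mu_2=\mu_1+N_0$. Then $C=\mu_1C_1+\mu_2C_2$ with integral $C_1,C_2$ whose entries are $O(t^{1/4})$. The matrix
\[
G_2=\mu_1(I_r,C_1)\tp(I_r,C_1)+\mu_2(I_r,C_2)\tp(I_r,C_2)
\]
has upper right block $C$. Its entries are $O(t^{3/4})$ and are divisible by $N_0$. So $\Lambda(G_2)=\Theta(A_1',C,A_2')$ with integral $A_i'$ whose entries are $O(t^{3/4})$. It follows that $b=\Lambda(S\tp\Gamma S)$ for
\[
\Gamma=\nu I_k\perp\mu_1I_r\perp\mu_2I_r\perp(eI+A_1-A_1')\perp(eI+A_2-A_2'),
\]
where $S$ is formed by the rows of $S_1$, $(I_r,C_1)$, $(I_r,C_2)$, $(I_r,0)$ and $(0,\Xi)$. The size of $\Gamma$ is $k+3r+2\ell=3k+2+r\le4k+1$. For large $t$, all its eigenvalues are at least $\nu$.
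\end{proof}

As in \cite{HKK}, we now use one part of $L$ to meet the congruence conditions and an orthogonal part to represent the remainder.

\begin{proof}[Proof of Theorem \ref{def}]
\underline{Necessity} is clear.

\underline{Sufficiency}. After scaling, $B(L,L)\subseteq\Z$, so every locally soluble $a$ lies in $\Z^R$. Suppose that there are $a_j\in t_j\mathcal K$, with $t_j\to\infty$, for which the system is soluble in every $L_p$ but not in $L$. Let $N$ be as in Lemma \ref{large}, and let $T$ be the set of primes dividing $2N\det L$.

For $p\in T$, Proposition \ref{rank} gives solutions for $a_j$ in $L_p$ which span spaces of dimension at most $4k+4$. Passing to a subsequence, we may assume that they converge to some $x_p\in L_p^m$. Then $a_j\to f(x_p)$ in $\Z_p^R$. After projecting away from the radical, we may assume that $x_p$ spans a nondegenerate space, again of dimension at most $4k+4$.

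Put $d=8k+5$, and choose $u_p\in L_p^d$ orthogonal to $x_p$ with $G(u_p)$ nonsingular. Its span has Witt index at least $4k+1$. Hence there is a positive integer $N_1$, with all prime factors in $T$, such that each $G(u_p)$ represents $N_1\Gamma$ over $\Z_p$ for all integral symmetric $\Gamma$ of size at most $4k+1$.

The $u\in V^d$ for which $G(u)$ has corank at least $2$ form a closed set of codimension at least $2$. Indeed, the dependent tuples have codimension $n-d+1$, and $u\mapsto G(u)$ is a submersion on the others. By (A) with $v_0=\infty$, there is a $u\in L^d$, close to $u_p$ for $p\in T$, such that $G(u)$ has corank at most $1$ modulo every $p\notin T$.

Let $K$ be the lattice spanned by $u$. For $p\in T$, the matrix $G(u)$ is equivalent to $G(u_p)$ over $\Z_p$. For $p\notin T$, the lattice $K_p$ has a unimodular component of rank at least $8k+4$, so it contains $\HH^{4k+1}$. Thus every $K_p$ represents all the matrices $N_1\Gamma$ above.

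For $p\in T$, the orthogonal projection of $x_p$ to $(\Q_pK)^\perp$ tends to $x_p$ as $u$ tends to $u_p$. So if $u$ was taken close enough, the Chinese remainder theorem gives $x^0\in(L\cap K^\perp)^m$ with
\[
f(x^0)\equiv f(x_p)\pmod{NN_1\Z_p^R}\qquad\text{for all }p\in T .
\]
For large $j$, the vector $b_j=(a_j-f(x^0))/N_1$ then lies in $N\Z^R$. It also lies in $(t_j/N_1)\mathcal K'$, where $\mathcal K'\subset\mathcal C$ is a fixed compact neighbourhood of $\mathcal K$. Apply Lemma \ref{large} to $b_j$, with the constant $\nu$ that (C) gives for $K$ and rank $4k+1$. We get $b_j=\Lambda(S\tp\Gamma S)$, and $K$ represents $N_1\Gamma$. So there is an $x^1\in K^m$ with $G(x^1)=N_1S\tp\Gamma S$. Since $x^0$ and $x^1$ are orthogonal, $f(x^0+x^1)=a_j$. This is a contradiction.
\end{proof}

If $W\otimes\R$ contains no nonzero semidefinite matrix, then $\mathcal C=\R^R$ and we may take $\mathcal K$ to be the unit ball. In this case Theorem \ref{def} holds for every $a$.

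\section{On universal lattices and Waring's problem}\label{s6}

\begin{proof}[Proof of Corollary \ref{univ}]
A $j$-universal space over $F_\fp$ with $j\ge3$ has dimension at least $j+3$, and a $j$-universal real space has Witt index at least $j$ (\cite[\S2]{HHX}). So $L$ satisfies the hypotheses of Theorem \ref{indef}. By Proposition \ref{rank}, for each $\fp$ the system has a solution in a nondegenerate integral $\cO_\fp$-lattice of rank at most $4k+4$. This lattice is represented by $L_\fp$, and Theorem \ref{indef} applies.
\end{proof}

\begin{cor}\label{waring}
Let $\varphi:\Z^m\to\Z^R$ be given by $R\le k(k+1)/2$ linearly independent quadratic forms. Let $\mathcal K$ be a compact subset of the interior of the convex cone generated by $\varphi(\R^m)$. For large $t$, every element of $t\mathcal K$ which lies in the group generated by $\varphi(\Z^m)$ is a sum of $12k+9$ values of $\varphi$.
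\end{cor}

\begin{proof}
Let $W$ be spanned by the matrices of the forms, and let $L=I_{12k+9}$ be the lattice of the sum of $12k+9$ squares. The interior of the cone is $\mathcal C$. A solution of \eqref{sys} in $L$ is the same as an expression of $a$ as a sum of $12k+9$ values of $\varphi$. By Theorem \ref{def}, it suffices to find solutions in every $L_p$.

If $a$ lies in the group generated by $\varphi(\Z^m)$, then $a=\Lambda(G)$ with $G\in\Sym_m(\Z)$. By Proposition \ref{rank}, the system has a solution in a $\Z_p$-lattice whose Gram matrix $\Gamma$ is integral and of size at most $4k+4$. Over $\Z_p$ we have $I_4\cong-I_4$. Hence $I_{8k+9}$ is the orthogonal sum of $4k+5$ copies of $\langle1\rangle$ and $4k+4$ copies of $\langle-1\rangle$, and this is $\langle1\rangle\perp\HH^{4k+4}$. If $\gamma$ is the row of diagonal entries of $\Gamma$, then $\Gamma-\gamma\tp\gamma$ has diagonal entries in $2\Z_p$, so it is represented by $\HH^{4k+4}$. Thus $L_p$ represents $\Gamma$.
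\end{proof}

The order $\sqrt R$ for the number of summands cannot be improved. Indeed, for $\varphi(\xi)=\xi\tp\xi$ on $\Z^k$, every interior point of the cone needs at least $k$ summands.

\end{document}
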